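\documentclass[10pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{\bf A short proof of the limit theorems for a parameter constancy test in general causal time series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: Kengne's test for a change in the parameter of a causal time series uses two statistics $\wh Q^{(1)}_n$ and $\wh Q^{(2)}_n$, built from quasi-likelihood estimators on the two sides of a moving split point. We give a short proof that, without a change, both converge in law to the supremum of the squared norm of a Brownian bridge. The proof uses one ergodic lemma and one Taylor expansion, and quotes no asymptotic property of the estimator. It also shows that $\wh Q^{(1)}_n-\wh Q^{(2)}_n$ tends to zero, which gives the exact asymptotic size of the test. The same tools give almost sure divergence under one change.

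\section{Introduction}

Tests for a change in a statistical model go back to Page \cite{Page}. One classical approach compares estimates computed on different parts of the sample. Andrews \cite{Andrews} studied Wald statistics of this kind, Lee {\it et al.} \cite{Lee2003} built a CUSUM test from estimators, and Lee and Song \cite{Lee2008} applied it to the quasi-maximum likelihood estimator (QMLE) in ARMA-GARCH models. Kengne \cite{Kengne} modified this test so as to obtain consistency in power. He worked in the following class, studied by Bardet and Wintenberger \cite{BW}. Let $(\xi_t)_{t\in\Z}$ be iid with mean $0$ and variance $1$, let $\Theta\subset\R^d$ be compact, and let $T\subset\Z$.

\medskip
\noindent{\bf Class $\mathcal M_T(M_\theta,f_\theta)$:} {\it the processes $X=(X_t)_{t\in\Z}$ such that}
\begin{equation}\label{model}
X_t=M_\theta(X_{t-1},X_{t-2},\dots)\,\xi_t+f_\theta(X_{t-1},X_{t-2},\dots),\qquad t\in T .
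\end{equation}
The null hypothesis is

\medskip
\noindent $H_0$: $(X_1,\dots,X_n)$ is observed from the stationary solution in $\mathcal M_\Z(M_{\theta_0},f_{\theta_0})$, for some $\theta_0\in\Theta$.

\medskip
The main theorem of \cite{Kengne} gives the limit law of the statistics under $H_0$. Its proof goes through six lemmas and an auxiliary score process evaluated at the full-sample estimator. It also relies on the consistency and asymptotic normality of the QMLE and on approximation results from \cite{BW,BKW}. Later work uses a weight matrix that does not depend on the split point. Doukhan and Kengne \cite{DK} treat Poisson autoregressions in this way. Diop and Kengne \cite{DiopK} treat general contrasts; they assume consistency and asymptotic normality on moving segments, and a square integrable envelope for the score.

We prove the theorem for the original statistics directly from the assumptions on the model. Three observations shorten the argument.
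\begin{enumerate}
\item Every segment used by the test contains $1$ or $n$. The ergodic theorem, read forwards and backwards, therefore controls all the segments at once.
\item One Taylor expansion on an arbitrary segment then handles both statistics. No auxiliary score process is needed.
\item The empirical covariance of the scores need not be shown consistent on short segments. It enters through its inverse, multiplied by the relative length of the segment, so a lower bound and a crude error estimate suffice.
\end{enumerate}
We quote three results: the existence of the stationary solution, the ergodic theorem, and the martingale invariance principle.

Several ingredients are classical. Combining a linearized estimator with an invariance principle is the scheme of \cite{Andrews,Lee2003,Lee2008,Kengne}. The consistency argument is Wald's \cite{Wald}, the second half of Lemma \ref{erg} is Maker's argument \cite{Maker}, and (\ref{glaeser}) is Glaeser's inequality \cite{Glaeser}. The other computations in Lemma \ref{est} are of the kind made in \cite{BW}. Under the alternative, comparison with the stationary regime comes from \cite{BKW}, and the idea of keeping only the pre-change part of the weight matrix comes from \cite{DK}.

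Section 2 contains the assumptions and the statistics, Section 3 the results, and Section 4 the proofs.

\section{Assumptions and test statistics}

\subsection{Assumptions on the class of models}

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\K$ for its supremum over $\theta\in\K$, and $\|\cdot\|_r$ for the $L^r$ norm. The symbol $\partial$ denotes differentiation in $\theta$, and a prime denotes transposition. Put $h_\theta=M_\theta^2$.

Two types of model are considered in \cite{Kengne}. We treat them together by setting $p=1$ for the general type and $p=2$ for the ARCH type, where $f_\theta\equiv0$. The functions $f_\theta$ and $M_\theta$ are twice continuously differentiable in $\theta$.

\medskip
\noindent{\bf Assumption K.} For $\Psi\in\{f,M^p\}$ and $i=0,1,2$, we have $\|\partial^i\Psi_\theta(0)\|_\Theta<\infty$ and
\[
\|\partial^i\Psi_\theta(x)-\partial^i\Psi_\theta(y)\|_\Theta\le\sum_{j\ge1}\alpha_j^{(i)}|x_j^p-y_j^p|\qquad(x,y\in\R^\N),
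\]
where $\sum_j\alpha_j^{(2)}<\infty$ and $\alpha^{(0)}_j+\alpha^{(1)}_j=O(j^{-\ell})$ for some $\ell>2$.

\medskip
\noindent{\bf Assumption D.} There is $\underline h>0$ with $h_\theta(x)\ge\underline h$ for all $\theta$ and $x$.

\medskip
Let $\E\xi_0^4<\infty$. The set $\Theta(4)$ consists of those $\theta\in\Theta$ at which $|\Psi_\theta(x)-\Psi_\theta(y)|\le\sum_j a_j(\Psi)|x_j^p-y_j^p|$ for $\Psi\in\{f,M^p\}$, with coefficients satisfying
\begin{equation}\label{contr}
\sum_{j\ge1}a_j<1,\qquad a_j:=a_j(f)+\|\xi_0\|_4^p\,a_j(M^p).
\end{equation}
For $\theta\in\Theta(4)$, equation (\ref{model}) with $T=\Z$ has a unique causal stationary solution in $L^4$, and $X_t$ is a fixed measurable function of $(\xi_t,\xi_{t-1},\dots)$; see \cite{DW} and \cite[Proposition 1 and Corollary 1]{BW}. In the next two assumptions, the functions are evaluated on the past of the stationary solution for the true parameter $\theta_0$.

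\medskip
\noindent{\bf Assumption Id.} If $f_\theta=f_{\theta_0}$ and $h_\theta=h_{\theta_0}$ a.s., then $\theta=\theta_0$.

\medskip
\noindent{\bf Assumption Var.} The $d$ components of $\partial f_{\theta_0}$, or those of $\partial h_{\theta_0}$, are linearly independent random variables.

\subsection{Test statistics}

For $1\le j\le\infty$, let $f_{t,j}(\theta)$ and $h_{t,j}(\theta)$ be the values of $f_\theta$ and $h_\theta$ at $(X_{t-1},\dots,X_{t-j+1},0,0,\dots)$; for $j=\infty$ the whole past is used. Set
\[
q_{t,j}=\frac{(X_t-f_{t,j})^2}{h_{t,j}}+\log h_{t,j},\qquad \wh q_t=q_{t,t},\qquad q_t=q_{t,\infty}.
\]
Thus $\wh q_t$ is observable. Under $H_0$, put
\[
g_t=\partial q_t(\theta_0),\qquad G=\E\, g_0g_0',\qquad F=\E\,\partial^2q_0(\theta_0).
\]
For $T\subset\{1,\dots,n\}$ write $\av{y_t}_T=|T|^{-1}\sum_{t\in T}y_t$. The QMLE $\wh\theta_T$ is a measurable minimizer of $\av{\wh q_t}_T$ on $\Theta$, and
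\[
\wh F_T=\av{\partial^2\wh q_t(\wh\theta_T)}_T,\qquad
\wh G_T=\av{\partial\wh q_t(\wh\theta_T)\,\partial\wh q_t(\wh\theta_T)'}_T .
\]
With $T_k=\{1,\dots,k\}$ and $\ov T_k=\{k+1,\dots,n\}$, define
\begin{gather*}
\wh\Sigma_{n,k}=\sum_{T\in\{T_k,\ov T_k\}}\frac{|T|}{n}\,\wh F_T\wh G_T^{-1}\wh F_T\,\1_{\det\wh G_T\ne0},\\
\wh Q^{(1)}_{n,k}=\frac{k^2}{n}(\wh\theta_{T_k}-\wh\theta_{T_n})'\,\wh\Sigma_{n,k}(\wh\theta_{T_k}-\wh\theta_{T_n}),\qquad
\wh Q^{(2)}_{n,k}=\frac{(n-k)^2}{n}(\wh\theta_{\ov T_k}-\wh\theta_{T_n})'\,\wh\Sigma_{n,k}(\wh\theta_{\ov T_k}-\wh\theta_{T_n}).
\end{gather*}
Take any sequence $v_n\to\infty$ with $v_n/n\to0$, and let $\Pi_n=[v_n,n-v_n]\cap\N$. The statistics of \cite{Kengne} are
\[
\wh Q_n^{(j)}=\max_{k\in\Pi_n}\wh Q_{n,k}^{(j)}\quad(j=1,2),\qquad \wh Q_n=\max\big(\wh Q^{(1)}_n,\wh Q^{(2)}_n\big).
\]

\section{Asymptotic results}

\subsection{Under the null hypothesis}

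\begin{Theo}\label{theo1}
Assume {\bf D}, {\bf Id}, {\bf Var} and {\bf K}, and let $H_0$ hold with $\theta_0\in\Theta(4)$ interior to $\Theta$. If $\xi_0$ takes only two values, assume that $G$ is invertible. Then, for $j=1,2$,
\[
\wh Q_n^{(j)}\xrightarrow[n\to\infty]{\mathcal D}\ \sup_{0\le\tau\le1}\|W_d(\tau)\|^2,
\]
where $W_d$ is a $d$-dimensional Brownian bridge. Moreover $\wh Q_n^{(1)}-\wh Q_n^{(2)}\to0$ in probability.
\end{Theo}

\begin{rem}
The first assertion is Theorem 3.1 of \cite{Kengne}. The proviso on two-valued innovations is not stated there, because Lemma 5.1 of that paper asserts that $G$ is always invertible. It cannot be omitted. Take $\Theta=[1,3]$, $f_\theta=0$, $M_\theta=\theta$, $\theta_0=2$ and $\xi_0=\pm1$. All the other assumptions hold, but $\wh\theta_T=2$ for every $T$, so both statistics vanish.
\end{rem}

The limit law is continuous \cite{Kiefer}. Writing $c_\alpha$ for its $(1-\alpha)$-quantile, we obtain the following.

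\begin{cor}
In the setting of Theorem \ref{theo1}, $P(\wh Q_n>c_\alpha)\to\alpha$ for every $\alpha\in(0,1)$.
\end{cor}

The test in \cite{Kengne} rejects when $\wh Q_n>c_{\alpha/2}$, so its asymptotic size is exactly $\alpha/2$. In the Poisson setting, the joint limit of the two statistics is raised as a problem in \cite[Section 4.1]{DK}.

\subsection{Under the alternative of one change}

$H_1^{(loc)}$: there are $\tau^*\in(0,1)$ and $\theta_1^*\ne\theta_2^*$ such that $X_t$ is the stationary solution for $\theta_1^*$ when $t\le[n\tau^*]$, and satisfies (\ref{model}) with $\theta_2^*$ when $t>[n\tau^*]$.

\medskip
The process need not be stationary after the change. The next result is Theorem 3.2 of \cite{Kengne}.

\begin{Theo}\label{theo2}
Let $H_1^{(loc)}$ hold, and let the assumptions of Theorem \ref{theo1} on the model be satisfied for $\theta_0=\theta_1^*$ and for $\theta_0=\theta_2^*$. Then $\wh Q_n\to\infty$ almost surely.
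\end{Theo}

\section{Proofs of the main results}

A \emph{window} is one of the sets $T_n$, $T_k$, $\ov T_k$ with $k\in\Pi_n$. Each window has at least $v_n$ elements. \emph{The symbols $o_P$ and $O_P$ are always uniform over windows}: for instance, $y_T=o_P(1)$ means that $\max_T\|y_T\|\to0$ in probability. We write $\lesssim$ for an inequality up to a deterministic constant.

Until the proof of Theorem \ref{theo2}, we work under the assumptions of Theorem \ref{theo1}. Let $B$ be a closed ball with centre $\theta_0$ and radius $\rho>0$, so small that the concentric ball of radius $2\rho$ lies in $\Theta$.

\subsection{Some preliminary results}

We use the ergodic theorem in the following form \cite{Rao}: for a stationary ergodic sequence of random continuous functions on a compact set, with integrable supremum norm, the averages converge uniformly to the mean, almost surely.

\begin{lem}\label{erg}
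For $1\le j\le\infty$, let $\varphi_{t,j}=\Phi_j(\xi_t,\xi_{t-1},\dots)$ be random continuous functions from a compact set $\K\subset\Theta$ to a Euclidean space. Suppose that
\begin{equation}\label{dom}
\E\sup_j\|\varphi_{0,j}\|_\K<\infty\qquad\text{and}\qquad\|\varphi_{0,j}-\varphi_{0,\infty}\|_\K\xrightarrow[j\to\infty]{}0\quad\text{a.s.}
\end{equation}
Then $\|\av{\varphi_{t,t}}_T-\E\varphi_{0,\infty}\|_\K=o_P(1)$. Along $T=T_k$, $k\to\infty$, the convergence is almost sure.
\end{lem}

\begin{proof}
Suppose first that $\varphi_{t,j}$ does not depend on $j$. The averages over $\{1,\dots,m\}$ and over $\{1-m,\dots,0\}$ converge a.s. Hence the supremum of their errors over $m\ge v_n$ tends to $0$ a.s. Shifting the second family by $n$ preserves its joint law and produces the windows ending at $n$. This proves the claim.

In general, let $w_t^N=\sup_{j>N}\|\varphi_{t,j}-\varphi_{t,\infty}\|_\K$. Then
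\[
\|\av{\varphi_{t,t}-\varphi_{t,\infty}}_T\|_\K\le\av{w_t^N}_T+\frac1{|T|}\sum_{t=1}^Nw_t^0 .
\]
By the first case, the right side converges to $\E w_0^N$ in both of the stated senses. Finally, $\E w_0^N\to0$ as $N\to\infty$, by dominated convergence.
\end{proof}

The limit $\E\varphi_{0,\infty}$ is continuous. So if $\theta_T\in\K$ and $\theta_T\to\theta_0$, then $\av{\varphi_{t,t}(\theta_T)}_T\to\E\varphi_{0,\infty}(\theta_0)$, in either sense. The next lemma collects what we need from the model.

\begin{lem}\label{est}
\begin{enumerate}
\item[(i)] Condition (\ref{dom}) holds for $q_{t,j}$ on $\Theta$, and for $\partial q_{t,j}$ and $\partial^2q_{t,j}$ on $B$.
\item[(ii)] $R_n:=\sum_{t=1}^n\|\partial\wh q_t(\theta_0)-g_t\|=o_P(\sqrt n)$.
\item[(iii)] The point $\theta_0$ is the only minimizer of $\E q_0$, the $g_t$ are square integrable martingale differences, and $F$ and $G$ are positive definite.
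\end{enumerate}
\end{lem}

\begin{proof}
(i) For a large constant $C\ge1$, define $Z_t\ge1$ by
\[
Z_t^p=C+|X_t|^p+\sum_{s\ge1}\big(\alpha_s^{(0)}+\alpha_s^{(1)}+\alpha_s^{(2)}\big)|X_{t-s}|^p .
\]
Then $Z_t\in L^4$. Drop the indices $t,j$ and write $e=X-f$. By {\bf K} and {\bf D}, on $\Theta$ and for $i=0,1,2$,
\begin{equation}\label{env}
|X|\le Z,\qquad\|\partial^if\|\le Z,\qquad\underline h\le h\le Z^2,\qquad\|\partial^ih\|\lesssim Z^2 .
\end{equation}
For $\theta\in B$, a unit vector $u$ and $0<s\le\rho$, Taylor's formula gives $0\le h(\theta-su)\le h(\theta)-s\,u'\partial h(\theta)+C's^2Z^2$. Choosing $s=\rho\sqrt{h(\theta)}/Z$, we get
\begin{equation}\label{glaeser}
\|\partial h\|\lesssim Z\sqrt h\quad\text{on }B .
\end{equation}
Now $q=e^2/h+\log h$, and
\begin{align}
\partial q&=-\frac{2e}{h}\partial f+\frac{h-e^2}{h^2}\partial h,\label{dq}\\
\partial^2q&=\frac{2}{h}\partial f\partial f'+\frac{2e^2-h}{h^3}\partial h\partial h'
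+\frac{2e}{h^2}\big(\partial f\partial h'+\partial h\partial f'-h\,\partial^2f\big)+\frac{h-e^2}{h^2}\partial^2h .\label{ddq}
\end{align}
By (\ref{env}), and by (\ref{glaeser}) for the term in $\partial h\partial h'$, all three are $\lesssim Z^4$ on the stated sets. As $j\to\infty$, {\bf K} shows that $f_{t,j}$, $h_{t,j}$ and their first two derivatives converge uniformly on $\Theta$, a.s. The same then holds for $q$, $\partial q$ and $\partial^2q$.

(ii) By {\bf K}, passing from $j=t$ to $j=\infty$ changes $(f,\partial f,h,\partial h)$ by at most a constant times
\[
D_t=Z_t^{2-p}\sum_{s\ge t}\big(\alpha_s^{(0)}+\alpha_s^{(1)}\big)|X_{t-s}|^p,\qquad\text{and}\qquad\|D_t\|_2\lesssim t^{1-\ell}.
\]
Fix $1/2<\gamma<\ell-3/2$. Then $\sum_tt^{2\gamma}\E D_t^2<\infty$, so $D^*=\sup_{t\ge1}t^\gamma D_t$ is finite a.s. As a function of $(f,\partial f,h,\partial h)$, the expression (\ref{dq}) has partial derivatives $\lesssim Z^4$ on the convex set defined by (\ref{env}). Hence $R_n\lesssim D^*\sum_{t=1}^nt^{-\gamma}Z_t^4$, and the last sum has expectation $o(\sqrt n)$.

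(iii) Conditioning on the past, and writing $r=h_{\theta_0}/h_\theta$, we have
\[
\E q_0(\theta)-\E q_0(\theta_0)=\E\big[(f_\theta-f_{\theta_0})^2/h_\theta+r-1-\log r\big].
\]
By {\bf Id} this is positive for $\theta\ne\theta_0$. At $\theta_0$ we have $e=M\xi_t$, so (\ref{dq}) and (\ref{ddq}) give
\[
g_t=-2\xi_t\frac{\partial f}{M}+(1-\xi_t^2)\frac{\partial h}{h},\qquad
F=\E\Big[\frac{2\,\partial f\partial f'}{h}+\frac{\partial h\partial h'}{h^2}\Big].
\]
Thus $F$ is positive definite by {\bf Var}. The vectors $\partial f/M$ and $\partial h/h$ are functions of $(\xi_s)_{s<t}$ and lie in $L^2$ by (\ref{env}). So the $g_t$ are square integrable martingale differences. If $u'Gu=0$, then a.s. the polynomial $x\mapsto-2x\,u'\partial f/M+(1-x^2)\,u'\partial h/h$ vanishes on the support of $\xi_0$. When this support has at least three points, both coefficients vanish, and $u=0$ by {\bf Var}. Otherwise $G$ is invertible by assumption.
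\end{proof}

\subsection{Proofs of Theorems \ref{theo1} and \ref{theo2}}

\begin{proof}[Proof of Theorem \ref{theo1}]
Let $S_T=\sum_{t\in T}g_t$. The $g_t$ are stationary ergodic martingale differences with covariance $G$. By the invariance principle (\cite[Theorem 23.1]{Billingsley}, and \cite[Theorem VIII.3.33]{JS} for vectors), $n^{-1/2}G^{-1/2}S_{T_{[n\tau]}}$ converges in $D([0,1],\R^d)$ to a standard Brownian motion. In particular $S_T=O_P(\sqrt n)$.

\medskip\noindent\emph{Step 1: the estimators.}
Lemma \ref{erg} for $q_{t,j}$ and the uniqueness of the minimizer give $\wh\theta_T=\theta_0+o_P(1)$. So, with probability tending to one, every $\wh\theta_T$ lies in $B$ and is a critical point. On this event,
\[
0=\sum_{t\in T}\partial\wh q_t(\theta_0)+|T|\,A_T(\wh\theta_T-\theta_0),\qquad
A_T=\int_0^1\big\langle\partial^2\wh q_t\big(\theta_0+s(\wh\theta_T-\theta_0)\big)\big\rangle_T\,ds .
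\]
By Lemma \ref{erg} for $\partial^2q_{t,j}$, both $A_T$ and $\wh F_T$ equal $F+o_P(1)$. The sum in the display is within $R_n$ of $S_T$. Therefore
\begin{equation}\label{lin}
|T|(\wh\theta_T-\theta_0)=-F^{-1}S_T+o_P(\sqrt n)=O_P(\sqrt n).
\end{equation}

\noindent\emph{Step 2: the weights.}
Write $\wh g_t=\partial\wh q_t(\wh\theta_T)$. The function $\Gamma(x)=xx'/(1+\|x\|^2)$ is bounded and continuous, so Lemma \ref{erg} applies to $\Gamma(\partial q_{t,j})$ on $B$. In the order of symmetric matrices,
\begin{equation}\label{low}
\wh G_T\succeq\av{\Gamma(\wh g_t)}_T=\E\,\Gamma(g_0)+o_P(1).
\end{equation}
The matrix $\E\,\Gamma(g_0)$ has the same kernel as $G$, so it is positive definite. Hence all the $\wh G_T$ are invertible with probability tending to one, and $\wh G_T^{-1}=O_P(1)$.

The variables $H_t=\sup_j(\|\partial q_{t,j}\|_B+\|\partial^2q_{t,j}\|_B)$ are stationary and integrable. For every $c>0$ we have $|T|^{-2}\sum_{t\in T}H_t^2\le c^2/|T|+\av{H_t\1_{H_t>c}}_T^2$. Applying Lemma \ref{erg} and then letting $c\to\infty$, we obtain
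\begin{equation}\label{H}
\frac1{|T|^2}\sum_{t\in T}H_t^2=o_P(1).
\end{equation}
By the mean value inequality, (\ref{lin}) and (\ref{H}),
\[
\Big(\sum_{t\in T}\|\wh g_t-g_t\|^2\Big)^{1/2}\le R_n+|T|\,\|\wh\theta_T-\theta_0\|\,\Big(\frac1{|T|^2}\sum_{t\in T}H_t^2\Big)^{1/2}=o_P(\sqrt n).
\]
Since $\sum_{t=1}^n\|g_t\|^2=O_P(n)$, the Cauchy--Schwarz inequality gives $\sum_{t\in T}(\wh g_t\wh g_t'-g_tg_t')=o_P(n)$. Also $\av{g_tg_t'}_T=G+o_P(1)$ by Lemma \ref{erg}. Thus $\frac{|T|}n(\wh G_T-G)=o_P(1)$, and
\[
\frac{|T|}n\big(\wh G_T^{-1}-G^{-1}\big)=\wh G_T^{-1}\cdot\frac{|T|}n(G-\wh G_T)\cdot G^{-1}=o_P(1).
\]
Multiplying on both sides by $\wh F_T=F+o_P(1)$ and summing over $T=T_k,\ov T_k$ gives $\wh\Sigma_{n,k}=FG^{-1}F+o_P(1)$.

\medskip\noindent\emph{Step 3: the statistics.}
Let $U_k=n^{-1/2}(S_{T_k}-\frac knS_{T_n})=O_P(1)$. Since $S_{\ov T_k}=S_{T_n}-S_{T_k}$, (\ref{lin}) gives
\[
\frac k{\sqrt n}(\wh\theta_{T_k}-\wh\theta_{T_n})=-F^{-1}U_k+o_P(1),\qquad
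\frac{n-k}{\sqrt n}(\wh\theta_{\ov T_k}-\wh\theta_{T_n})=F^{-1}U_k+o_P(1).
\]
Hence $\wh Q_n^{(j)}=\max_{k\in\Pi_n}\|G^{-1/2}U_k\|^2+o_P(1)$ for both $j=1$ and $j=2$. The process $G^{-1/2}U_{[n\tau]}$ converges in law to $W_d$. As $W_d$ is continuous and $v_n/n\to0$, the maximum converges in law to $\sup_{[0,1]}\|W_d\|^2$.
\end{proof}

\begin{rem}
The normalization in (\ref{lin}) matters. The proof of Lemma 5.2 in \cite{Kengne} uses the stronger bound $\max_{k\in\Pi_n}\sqrt k\,\|\wh\theta_{T_k}-\theta_0\|=O_P(1)$. Because $n/v_n\to\infty$, that bound fails even for the mean of iid Gaussian variables. The argument above does not use it.
\end{rem}

\begin{proof}[Proof of Theorem \ref{theo2}]
Let $k=[n\tau^*]$, which lies in $\Pi_n$ for large $n$, and let $\lambda_n$ be the least eigenvalue of $\wh\Sigma_{n,k}$. By the triangle inequality,
\[
\wh Q_n\ge\frac{\min(k,n-k)^2}{4n}\,\lambda_n\,\|\wh\theta_{T_k}-\wh\theta_{\ov T_k}\|^2 .
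\]
On $T_k$ the data are stationary with parameter $\theta_0=\theta_1^*$, so the almost sure part of Lemma \ref{erg} applies. Almost surely, $\wh\theta_{T_k}\to\theta_1^*$ and $\wh F_{T_k}\to F$. Moreover $\wh G_{T_k}$ is eventually invertible, as in (\ref{low}), and $\|\wh G_{T_k}\|\le\av{H_t^2}_{T_k}=o(k)$, as in (\ref{H}). Both terms of $\wh\Sigma_{n,k}$ are positive semidefinite, so the term for $T_k$ alone gives $n\lambda_n\to\infty$ a.s. It remains to prove that $\wh\theta_{\ov T_k}\to\theta_2^*$ a.s.

Let $Y$ be the stationary solution for $\theta_2^*$ driven by the same innovations, and let $a_j$ be the coefficients (\ref{contr}) at $\theta_2^*$. We may assume that $\sum_jja_j<\infty$. Indeed, replace $a_j(f)$ and $a_j(M^p)$ by $\alpha_j^{(0)}$ for $j>J$. The Lipschitz bounds persist, as one sees by changing the first $J$ coordinates and then the others, and (\ref{contr}) persists if $J$ is large.

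Put $\delta_s=\|X_{k+s}^p-Y_{k+s}^p\|_{4/p}$. For $s\le0$ we have $\delta_s=\delta_0<\infty$. After time $k$, both processes satisfy the recursion $X_t^p=f_{\theta_2^*}+M_{\theta_2^*}^p\xi_t^p$, with $\xi_t$ independent of their past. Hence $\delta_s\le\sum_ja_j\delta_{s-j}$ for $s\ge1$. By induction $\delta_s\le\delta_0$, so $X$ is bounded in $L^4$. Summing over $s$ gives
\[
\Big(1-\sum_ja_j\Big)\sum_{s=1}^N\delta_s\le\delta_0\sum_jja_j\quad\text{for all }N,\qquad\text{so}\qquad\sum_{s\ge1}\delta_s<\infty .
\]
Let $\ov Z_t$ be the sum of the variables $Z_t$ built from $X$ and from $Y$; it is bounded in $L^4$. Let $\wh q_t^{\,Y}$ and $q_t^Y$ be the contrasts built from $Y$, and set $\alpha_0^{(0)}=1$. Apply the mean value inequality to $q$ as a function of $(X^p,f,h)$. By {\bf K} and (\ref{env}),
\[
\sum_{t>k}\|\wh q_t-\wh q_t^{\,Y}\|_\Theta\lesssim V_k:=\sum_{t>k}\ov Z_t^{\,4-p}\sum_{j\ge0}\alpha_j^{(0)}|X_{t-j}^p-Y_{t-j}^p| .
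\]
H\"older's inequality gives $\E V_k\lesssim\sum_j\alpha_j^{(0)}\big(j\delta_0+\sum_{s\ge1}\delta_s\big)<\infty$. The law of $V_k$ does not depend on $k$, since changing $k$ only shifts the innovations. So $\sum_nP(V_{[n\tau^*]}>\varepsilon n)<\infty$ for every $\varepsilon>0$, and $V_{[n\tau^*]}/n\to0$ a.s. by the Borel--Cantelli lemma.

Finally, apply Lemma \ref{erg} to $\wh q_t^{\,Y}$ on $T_n$ and on $T_k$, and subtract the two sums. Together with the bound just proved, this gives $\|\av{\wh q_t}_{\ov T_k}-\E q_0^Y\|_\Theta\to0$ a.s. The only minimizer of the limit is $\theta_2^*$, so $\wh\theta_{\ov T_k}\to\theta_2^*$ a.s.
\end{proof}

\end{document}
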